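\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcounter{claim}
\newenvironment{claim}{\par\medskip\refstepcounter{claim}\noindent(\arabic{claim})\ \itshape}{\par\medskip}
\newcommand{\ov}{\overline}
\newcommand{\T}{\mathcal T}

\title{A lower bound of $n^{6/7-o(1)}$ lines\\ in metric spaces with unique geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Chv\'atal conjectured that a metric space on $n$ points has at least $n$ distinct lines, unless one line contains all the points. The best published lower bound is $\Omega(n^{2/3})$. We prove a lower bound of $n^{6/7-o(1)}$ for all spaces with unique geodesics. These include every connected graph with generic edge lengths.
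\end{abstract}

\section{Introduction}

If $n$ points of the plane do not all lie on one line, then they span at least $n$ lines. This was observed by Erd\H{o}s~\cite{E}, and it is a special case of a theorem of de Bruijn and Erd\H{o}s~\cite{DBE}.

The statement makes sense in any metric space $(V,d)$. For distinct points $a,b,c$, say that $b$ is \emph{between} $a$ and $c$, written $[abc]$, if $d(a,b)+d(b,c)=d(a,c)$. The \emph{line} through two distinct points $a$ and $b$ is
\[
\ov{ab}=\{a,b\}\cup\{x : [xab]\text{ or }[axb]\text{ or }[abx]\},
\]
and it is \emph{universal} if it equals $V$. The following problem was raised by Chen and Chv\'atal~\cite{CC} and is surveyed in~\cite{Ch}.

\begin{conjecture}\label{conj}
A metric space with $n\ge2$ points and no universal line has at least $n$ lines.
\end{conjecture}

Even a linear lower bound is open. Chen and Chv\'atal proved a bound of $\log_2 n$. Aboulker, Chen, Huzhang, Kapadia and Supko~\cite{ACHKS} raised it to $\Omega(\sqrt n)$, and Huang~\cite{H} to $\Omega(n^{2/3})$. Linear bounds are known when the number of distinct distances is bounded~\cite{ACHKS} and for subsets of the plane with the $L_1$ metric~\cite{KP}.

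Every finite metric space is the shortest-path metric of a connected graph with positive edge lengths. For a fixed graph, all choices of lengths outside finitely many hyperplanes make shortest paths unique. We study this generic case, with no restriction on the graph or on the sizes of the lengths. To our knowledge, no bound better than Huang's has been published for it. Our main result raises the exponent from $2/3$ to $6/7-o(1)$.

\section{Statement of the main theorem}

All spaces are finite and have at least two points. We write $\ell(M)$ for the number of distinct lines of a space $M=(V,d)$. The \emph{segment} $[a,b]$ consists of $a$, $b$ and the points between them. Two distinct points are \emph{adjacent} if no point is between them.

The space is \emph{geodetic} if the points of every segment $[a,b]$ can be listed as $a=p_0,p_1,\dots,p_k=b$ with $d(a,b)=\sum_i d(p_{i-1},p_i)$. Equivalently, it is the metric of a weighted graph in which any two vertices are joined by exactly one shortest path.

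\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $c>0$ such that every geodetic metric space $M$ with $n$ points and no universal line satisfies $\ell(M)\ge c\,n^{6/7-\varepsilon}$.
\end{theorem}

Theorem~\ref{main} falls short of Conjecture~\ref{conj} in two ways: the bound is not linear, and the proof needs unique geodesics. For geodetic spaces the conjectured bound would be best possible, as $n-1$ collinear points of the plane and one further point show.

Unique geodesics may still branch, so one line can contain another, and a line can be generated by many pairs. We show that if there are few lines, then some geodesics branch many times in the same direction. This gives many long chains of nested lines. Since there are few lines, these chains meet often, and we can switch from one to another at random. The random chain then turns out to have more possible endpoints than there are lines.

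\section{Preliminaries}

In this section $M$ is a geodetic space with $n$ points and $m$ lines. A \emph{track} is a segment that is maximal under inclusion. Each track is isometric to a subset of the real line and has two orientations. The next lemma will often be used without reference.

\begin{lemma}\label{tracks}
\begin{enumerate}
\item[(i)] If $a$ and $b$ lie on a track $T$, then $[a,b]$ is the interval of $T$ from $a$ to $b$. Hence two tracks that meet do so in an interval of each, and two points of a track are adjacent if and only if they are consecutive on it.
\item[(ii)] The line $\ov{ab}$ is the union of the tracks containing $a$ and $b$.
\item[(iii)] There are at most $m$ tracks.
\end{enumerate}
\end{lemma}

\begin{proof}
By the triangle inequality, a point between $a$ and $b$ is between the ends of $T$, which gives (i). Three points lie on a common track exactly when one of them is between the other two, which gives (ii). By (i) and maximality, a track is the only track containing its two ends. So by (ii) every track is a line.
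\end{proof}

\begin{lemma}\label{tree}
Let $r\ne s$ be points and let $F=\{y : s\in[r,y]\}$. Suppose that there are $k$ points $p\in F$, each adjacent to two distinct points $h$ with $[rph]$. Then more than $k$ tracks contain $[r,s]$.
\end{lemma}

\begin{proof}
Order $F$ by putting $y\le y'$ when $y\in[r,y']$. Since $M$ is geodetic, this is a tree with root $s$. The $k$ given points each have at least two children, so there are more than $k$ leaves. Each leaf lies on a track with $r$, and this track contains $[r,s]$. Two points of $F$ on a common track with $r$ lie on the same side of $r$, so they are comparable. Thus distinct leaves give distinct tracks.
\end{proof}

A track \emph{separates} a pair of points if it contains exactly one of them. The greedy covering in the next proof is similar to one used by Bodwin et al.~\cite{B} to bound the discrepancy of shortest paths.

\begin{lemma}\label{matching}
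If $m\le n/16$, then there are at least $n/16$ disjoint pairs of adjacent points, each separated by at most $64m^{3/2}/n$ tracks.
\end{lemma}

\begin{proof}
For every set $U$ of points we have $\sum_T|T\cap U|^2\ge|U|^2$, where the sum is over all tracks. So some track contains at least $|U|/\sqrt m$ points of $U$. We can therefore choose tracks $C_1,\dots,C_t$, each containing at least $n/(2\sqrt m)$ points missed by the earlier ones, until more than $n/2$ points are covered. Then $t\le2\sqrt m$.

The points of $C_i$ that are on no earlier track form at most $i$ intervals of $C_i$. Pair off consecutive points in each interval. At most $t^2\le4m\le n/4$ covered points are left over, so we get at least $n/8$ disjoint adjacent pairs.

A track meets $C_i$ in an interval, so it separates at most two of the pairs chosen on $C_i$. In total there are at most $2tm\le4m^{3/2}$ separations. Hence at most $n/16$ of our pairs are separated by more than $64m^{3/2}/n$ tracks.
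\end{proof}

The next lemma is our source of branching. It minimizes the quantity that Chen~\cite{C} used to prove the Sylvester--Gallai theorem in metric spaces, in the spirit of Kelly's proof for the plane~\cite{Cox}. Here two vertices of the triangle are kept fixed.

\begin{lemma}\label{kelly}
Suppose that two adjacent points generate a line that is not universal. Then they can be named $p$ and $q$ so that some oriented track $T$ has the following properties: $p\in T$, $q\notin T$, $p$ is not the first point of $T$, and $[qpy]$ holds for every point $y$ after $p$ on $T$.
\end{lemma}

\begin{proof}
Put $\Delta(a,b,c)=d(a,b)+d(b,c)-d(a,c)$. Choose the names $p,q$ and a point $z\notin\ov{pq}$ so that $\Delta(z,q,p)$ is as small as possible. Let $T$ be a track containing $z$ and $p$, oriented from $z$ to $p$. Then $q\notin T$.

Let $y$ come after $p$ on $T$. Since $d(z,y)=d(z,p)+d(p,y)$, we have
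\[
\Delta(y,p,q)+\Delta(z,q,y)=\Delta(z,q,p).
\]
The second term is positive because $q\notin[z,y]$. Thus $\Delta(y,p,q)<\Delta(z,q,p)$, and minimality gives $y\in\ov{pq}$. Adjacency excludes $[pyq]$, and $q\notin T$ excludes $[pqy]$. So $[qpy]$ holds.
\end{proof}

The last lemma concerns arbitrary sets. Its proof is a standard telescoping argument with entropy.

\begin{lemma}\label{entropy}
Let $\mathcal L$ be a family of $m$ finite sets and let $\mathcal W$ be a finite non-empty index set. For each $w\in\mathcal W$, let $B_0(w)\subset B_1(w)\subset\dots\subset B_j(w)$ be members of $\mathcal L$, and for $1\le i\le j$ let $\mu_{w,i}$ be a probability distribution on $B_i(w)\setminus B_{i-1}(w)$.

Assume the following for all $w$ and $i$, all $1\le k\le j$, and every set $B$ of the form $B_{k-1}(\cdot)$. If $y$ is drawn from $\mu_{w,i}$, and $w'$ is drawn independently and uniformly from the indices with $B_{k-1}(w')=B$, then
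\[
\Pr\bigl(y\in B_k(w')\setminus B\bigr)\le\rho .
\]
Then $j\rho\ge m^{-1/j}$.
\end{lemma}

\begin{proof}
Start from a fixed set $Z_0$ of the form $B_0(\cdot)$. Given $Z_{i-1}$, choose $w_i$ uniformly among the indices with $B_{i-1}(w_i)=Z_{i-1}$, and put $Z_i=B_i(w_i)$. Let $\pi_i(B,F)$ be the probability that this process, started from $B$ at time $i$, is at $F$ at time $j$. Put
\[
R_i=\frac{\pi_{i-1}(Z_{i-1},Z_j)}{\pi_i(Z_i,Z_j)},
\qquad\text{so that}\qquad R_1\cdots R_j=\pi_0(Z_0,Z_j).
\]
The index $w_i$ determines $Z_{i-1}$ and $Z_i$. Given $w_i$, the set $Z_j$ has distribution $\pi_i(Z_i,\cdot)$ and contains $Z_i$. Hence
\[
\mathbb E(R_i\mid w_i)\le\sum_{F\supseteq Z_i}\pi_{i-1}(Z_{i-1},F).
\]
The right side is the probability that a fresh run from $Z_{i-1}$ at time $i-1$ ends in a superset of $Z_i$. Draw $y$ from $\mu_{w_i,i}$, independently of this run. If the run ends in such a set, then one of its moves adds $y$. Each move does so with probability at most $\rho$, so $\mathbb E R_i\le j\rho$.

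The entropy of $Z_j$ is at most $\log m$. By Jensen's inequality,
\[
-\log m\le\mathbb E\log\pi_0(Z_0,Z_j)=\sum_{i=1}^j\mathbb E\log R_i\le j\log(j\rho).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

Fix an integer $j\ge\max(14,1/\varepsilon)$. Let $m=\ell(M)$ and put
\[
X=\frac nm,\qquad J=j^j,\qquad G=n^{1/j},\qquad
K=\Bigl\lfloor\frac X{192}\Bigr\rfloor,\qquad \Phi=\frac{64\sqrt m}{X}.
\]
We may assume that $X\ge192J$, since otherwise $m$ is already linear in $n$. Then $K\ge J$ and $K\ge X/384$.

The proof has four parts. We construct chains of lines, study how a track meets them, discard some of them, and finally apply Lemma~\ref{entropy}.

\subsubsection*{Part 1: Chains of lines.}

Take the pairs given by Lemma~\ref{matching}. Each is separated by at most $\Phi$ tracks. Apply Lemma~\ref{kelly} to each pair. Call the resulting point $p$ a \emph{site}, write $q(p)$ for its partner, and call the resulting oriented track the \emph{comb} of $p$. There are at least $n/16$ distinct sites and at most $2m$ combs.

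On each comb, list in order the sites whose comb it is. Discard the last one, and split the others into \emph{blocks} of $2K+1$ successive sites, discarding a remainder of at most $2K$. We lose at most $6Km\le n/32$ sites, so there are at least $n/(96K)$ blocks.

Consider a block $p_1,\dots,p_{2K+1}$. Its \emph{early sites} are $p_1,\dots,p_K$, its \emph{pivot} is $v=p_{2K+1}$, and its \emph{anchor} $r$ is the point just after $v$ on the comb. A \emph{step} of the block is a pair $x=(a,b)=(p_i,p_k)$ with $K\le i<k\le2K$, and its \emph{length} is $k-i$. Define
\[
B(x)=\ov{ar},\qquad A(x)=\ov{br},\qquad
\T(x)=\{\text{tracks that contain $b$ and $r$ but not $a$}\}.
\]
The \emph{weight} of $x$ is $|\T(x)|$.

\begin{claim}\label{basic}
We have $B(x)\subseteq A(x)$, and the tracks of $\T(x)$ cover $A(x)\setminus B(x)$. If $(a,b)$ and $(b,b')$ are steps of a block, then $\T(a,b')$ is the disjoint union of $\T(a,b)$ and $\T(b,b')$. Every weight lies between $1$ and $\Phi$.
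\end{claim}

The first two sentences follow from Lemma~\ref{tracks}. We have $[q(b)\,b\,r]$, so some track contains these three points. On it the neighbour of $b$ away from $r$ is $q(b)$, which is not on the comb. This track therefore misses $a$ and belongs to $\T(x)$. Finally, every track of $\T(x)$ contains the pivot $v$ and both of its neighbours on the comb, so it separates $v$ from $q(v)$. This proves~(\ref{basic}).

\medskip
A \emph{window} is a sequence of $j$ steps $(a_0,a_1),(a_1,a_2),\dots,(a_{j-1},a_j)$ of one block, each carrying at least a fraction $1/G$ of their total weight.

Every step of length $J$ contains a window. Indeed, cut it into $j$ steps of equal length. If these do not form a window, pass to one that carries less than a fraction $1/G$ of the weight, and repeat. After $j$ failures we would have a step of weight less than $m/G^j<1$, contrary to~(\ref{basic}).

Each block has at least $K/(2J)$ non-overlapping steps of length $J$. Their weights sum to at most $\Phi$, so at least $K/(4J)$ of them have weight at most $4J\Phi/K$. Choose one window inside each of these. This gives at least $n/(384J)$ windows, with total weights in $[1,G^j]$. Keep at least a fraction $1/j$ of them, whose total weights are within a factor $G$ of each other. Let $N$ be the number of windows kept and $D$ their largest total weight. From now on, \emph{step} means one of the $jN$ steps of these windows. We have shown the following.

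\begin{claim}\label{windows}
We have $N\ge n/(384jJ)$ and $D\le4J\Phi/K$, and every step has weight between $D/G^2$ and $D$.
\end{claim}

Distinct steps of a block do not overlap. So distinct steps have distinct first sites, and a track belongs to $\T(x)$ for at most one step $x$ of each block.

\subsubsection*{Part 2: The steps along a track.}

Let $x=(a,b)$ be a step with anchor $r$. An oriented track $T$ \emph{follows} $x$ if it belongs to $\T(x)$ and is oriented from $b$ to $r$. The \emph{span} of $x$ on $T$ is then $T\cap[a,r]$. This is an interval of $T$ that contains $b$, ends at $r$ and misses $a$.

\begin{claim}\label{before}
Suppose that $T$ follows $x$, and let $y$ be a point of $T$ before the span. Then every track containing $y$ and $r$ belongs to $\T(x)$. In particular $y\in A(x)\setminus B(x)$.
\end{claim}

Let $U$ be such a track. It contains $[y,r]$, and hence $b$. Let $g$ be the first point of the span. If $a\in U$, then $[a,r]$ and $[y,r]$ are intervals of $U$ that both extend past $g$. The point just before $g$ on $T$ then lies in $[a,r]$, contrary to the choice of $g$. So $U\in\T(x)$. The last assertion follows from Lemma~\ref{tracks}(ii). This proves~(\ref{before}).

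\begin{claim}\label{overlap}
Each point of an oriented track $T$ lies in the spans of at most $Q=\Phi/K+2$ of the steps that $T$ follows.
\end{claim}

Fix a point $g$ of $T$ and consider the steps whose spans contain it. They belong to distinct blocks, so their pivots are distinct. At most one of them has pivot $g$, and at most one has anchor $g$. Suppose that there are $k\ge1$ others. Their pivots come after $g$ on $T$.

Let $v$ be the earliest of these pivots, and let $v^-$ and $v^+$ be the points just before and just after it on $T$. These are also the neighbours of $v$ on its own comb, so neither is $q(v)$. Thus every track containing $[v^-,v^+]$ separates $v$ from $q(v)$, and there are at most $\Phi$ such tracks.

On the other hand, $[v^-,v^+]$ lies in each of the $k$ spans. So it lies on the comb of each of the $k$ blocks, in the same direction and after the early sites. Let $p$ be one of these $kK$ early sites. Then $v^-\in[v^+,p]$. Both $q(p)$ and the point just before $p$ on its comb are points $h$ adjacent to $p$ with $[v^+p\,h]$. By Lemma~\ref{tree}, more than $kK$ tracks contain $[v^-,v^+]$. Hence $k\le\Phi/K$. This proves~(\ref{overlap}).

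\begin{claim}\label{twins}
An oriented track cannot follow two distinct steps $x$ and $x'$ with $B(x)=B(x')$.
\end{claim}

Suppose that $T$ does. Let $a,a'$ be the first sites of the two steps and $r,r'$ their anchors, so that $\ov{ar}=\ov{a'r'}$ and $a\ne a'$. By~(\ref{before}), both spans begin at the first point $g$ of $T$ that lies on this line. If $g^+$ is the next point of $T$, then $[a\,g\,g^+]$ and $[a'g\,g^+]$.

Since $a'\in\ov{ar}$, some track contains $a'$ and $[a,r]$. On it, $a$ and $a'$ lie on the same side of $g$. By symmetry we may assume $[a\,a'g]$, so that $a'$ is an interior point of $[a,r]$.

Let $h$ be either $q(a')$ or the point just before $a'$ on its comb. Then $[h\,a'r']$, so $[h\,a'g]$ and $h\in\ov{a'r'}=\ov{ar}$. Thus $h$ lies on a track containing $[a,r]$. As $h$ is adjacent to $a'$, it is the neighbour of $a'$ on $[a,r]$ in the direction of $a$. This cannot hold for both choices of $h$. This proves~(\ref{twins}).

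\subsubsection*{Part 3: Discarding windows.}

Put
\[
\lambda=\frac{ND}{16mG^2},\qquad u=\frac N{2jm},\qquad
\rho=\frac{2DQ}{\lambda}+\frac{2D}{u}.
\]
Our aim is the inequality $j\rho\ge m^{-1/j}$. It is trivial if $Q>\lambda$, because then $\rho>1$. So, in proving it, we assume that $Q\le\lambda$.

Suppose that $T$ follows $x$. Say that $x$ is \emph{rich on $T$} if $T$ follows at least $\lambda$ steps whose spans end before the span of $x$ begins.

\begin{claim}\label{prune}
There is a non-empty family $\mathcal W$ of windows with two properties. Each of their steps is rich on some oriented track. For each $k$ and each line $B$, the number of windows of $\mathcal W$ whose $k$-th step $x$ has $B(x)=B$ is either $0$ or at least $u$.
\end{claim}

Fix an oriented track $T$, and consider the steps that it follows and that are not rich on it. If there are any, let $g$ be the latest point at which one of their spans begins. Each of their spans ends before $g$ or contains $g$. So by~(\ref{overlap}) there are at most $\lambda+Q\le2\lambda$ such steps.

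Every step is followed by at least $D/G^2$ oriented tracks. Hence the number of steps that are rich on no track is at most
\[
2m\cdot2\lambda\cdot G^2/D=N/4 .
\]
Discard the windows containing them. Then, as long as some pair $(k,B)$ violates the second property, discard the corresponding windows. Each pair is used at most once, so this removes fewer than $jmu=N/2$ further windows. This proves~(\ref{prune}).

\subsubsection*{Part 4: Counting lines.}

A window $w=(x_1,\dots,x_j)$ of $\mathcal W$ gives a chain of lines, with $B_{i-1}(w)=B(x_i)$ and $B_i(w)=A(x_i)$.

To define $\mu_{w,i}$, fix an oriented track $T$ on which $x_i$ is rich. Choose $x''$ uniformly among the steps that $T$ follows and whose spans end before the span of $x_i$ begins. There are at least $\lambda$ choices, steps of discarded windows being allowed. Let $y$ be the second site of $x''$, and let $\mu_{w,i}$ be its distribution. The point $y$ lies in the span of $x''$, so $y\in A(x_i)\setminus B(x_i)$ by~(\ref{before}).

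\begin{claim}\label{fresh}
These chains and distributions satisfy the hypothesis of Lemma~\ref{entropy}.
\end{claim}

Let $T$, $x''$ and $y$ be as above, and fix $k$ and $B$ as in the lemma. Let $x'$ be the $k$-th step of the random window $w'$. By~(\ref{prune}), it is uniform on a set of at least $u$ steps, all with $B(x')=B$. It is independent of $x''$.

Suppose that $y\in A(x')\setminus B(x')$. By~(\ref{basic}), $y$ lies on a track $U\in\T(x')$. So $U\cap T$ is an interval of $T$ that meets the span of $x''$. If neither end of this interval lies in the span, then the interval contains the span and the point before it, and~(\ref{before}) gives $U\in\T(x'')$. Hence one of the following events occurs.
\begin{itemize}
\item For some $U\in\T(x')$, an end of $U\cap T$ lies in the span of $x''$. For fixed $x'$ there are at most $2D$ such ends, and by~(\ref{overlap}) each lies in at most $Q$ spans. This event has probability at most $2DQ/\lambda$.
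\item The sets $\T(x')$ and $\T(x'')$ intersect. For fixed $x''$ there are at most $D$ tracks in $\T(x'')$. By~(\ref{twins}), each belongs to $\T(x')$ for at most two choices of $x'$, one for each orientation. This event has probability at most $2D/u$.
\end{itemize}
The two bounds add up to $\rho$. This proves~(\ref{fresh}).

\medskip
Lemma~\ref{entropy} now gives the inequality we wanted. So in all cases $j\rho\ge m^{-1/j}\ge1/G$.

Below, implied constants depend only on $j$. By~(\ref{windows}), and since $\Phi/K=O(\sqrt m/X^2)$,
\[
\rho=\frac{32mG^2Q}{N}+\frac{4jmD}{N}
=O\!\left(\frac{G^2}{X}\Bigl(1+\frac{\sqrt m}{X^2}\Bigr)\right).
\]
Therefore $X=O(G^3)$ or $X^3=O(G^3\sqrt m)$.

In the first case $m=\Omega(n^{1-3/j})$. In the second case $n^{3-3/j}=O(m^{7/2})$, that is, $m=\Omega\bigl(n^{\frac67(1-1/j)}\bigr)$. As $j\ge14$, both cases give $m=\Omega(n^{6/7-1/j})$. Since $1/j\le\varepsilon$, the theorem follows.\hfill$\Box$

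\end{document}
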